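\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bv}{\mathbf v}
\setlist[enumerate]{leftmargin=*,itemsep=2pt,topsep=4pt}
\title{\bfseries The exact threshold in the Duke--Erd\H{o}s--R\"odl problem on $C_8$-connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A graph is called $C_8$-connected when each pair of its edges is contained in one of its even cycles of length at most eight. Duke, Erd\H{o}s and R\"odl asked in 1984 whether $n^{2-\beta}$ edges on $n$ vertices force a $C_8$-connected subgraph with $\Omega(n^{2-2\beta})$ edges. Fox and Sudakov proved this for $\beta<1/5$ and asked for the full set of exponents for which it holds. Li recently proved it for $\beta\le1/3$. We obtain two results.
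\begin{itemize}
\item First, for every $1/3<\beta<1$ the statement fails by a power of $n$. It therefore holds exactly when $\beta\le1/3$, which answers the question of Fox and Sudakov. The threshold is the same when adjacent edges are required to lie on a cycle of length at most six.
\item Second, for $1/2<\beta<2/3$ the largest $C_8$-connected subgraph may have only $O(n^{3-4\beta})$ edges.
\end{itemize}
Both results rest on a random lift of the biaffine plane. The first also needs a family of partitions obtained from Behrend's sphere argument and a polynomial consistency test.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Throughout, graphs are finite and simple. The order and size of $G$ are denoted by $v(G)$ and $e(G)$, and the neighborhood and degree of a vertex $x$ by $N_G(x)$ and $d_G(x)$. We put $[t]=\{1,\ldots,t\}$, write $\F_q$ for the field with $q$ elements, and take logarithms to base $e$. A subscript on $O(\cdot)$ lists the parameters on which the implied constant depends.

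Let $k\ge2$. A graph $H$ is \emph{$C_{2k}$-connected} if, for any two different edges of $H$, some even cycle of $H$ of length at most $2k$ passes through both. For $k\ge3$, it is \emph{strongly $C_{2k}$-connected} if, in addition, the length can be taken to be at most $2k-2$ whenever the two edges share a vertex. Let $f_k(n,m)$ be the greatest integer $s$ such that each graph with $n$ vertices and $m$ edges has a $C_{2k}$-connected subgraph with at least $s$ edges. Define $g_k(n,m)$ in the same way for strongly $C_{2k}$-connected subgraphs, so that $g_k(n,m)\le f_k(n,m)$.

The study of these functions goes back to Duke and Erd\H{o}s~\cite{DE}. Duke, Erd\H{o}s and R\"odl~\cite{DER1984} found that $f_3(n,\lfloor n^{2-\beta}\rfloor)$ has order $n^{2-3\beta}$ when $0<\beta<1/2$, and Gao and Zhao~\cite{GZ} recently extended this to $0<\beta\le2/3$. For longer cycles the natural target is $n^{2-2\beta}$, which is the upper bound given by a disjoint union of cliques. It was shown in~\cite{DER1984} that cycles of length at most twelve attain this target, and it was asked whether cycles of length at most eight do so for small $\beta$, in the ordinary or the strong sense; see also~\cite{CG}. The case of constant density was settled in~\cite{DER1991}. Fox and Sudakov~\cite{FS} gave a positive answer in the strong sense for $\beta<1/5$. They observed that the answer is negative for $\beta$ close to $1$, where there are host graphs without short cycles; Benson's graphs of girth twelve~\cite{Benson} cover $\beta>4/5$. They then raised the following problem~\cite[Section~3]{FS}.

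\begin{problem}\label{prob:main}
Determine all $\beta$ for which $f_4(n,\lfloor n^{2-\beta}\rfloor)=\Omega(n^{2-2\beta})$.
\end{problem}

Li~\cite{Li} proved that this lower bound holds for $0<\beta\le1/3$. Our main theorem shows that his range cannot be enlarged, and so solves Problem~\ref{prob:main}.

\begin{theorem}\label{thm:main}
Fix $0<\beta<1$.
\begin{enumerate}
\item[(i)] If $\beta\le1/3$, then both $f_4(n,\lfloor n^{2-\beta}\rfloor)$ and $g_4(n,\lfloor n^{2-\beta}\rfloor)$ are $\Theta(n^{2-2\beta})$.
\item[(ii)] If $\beta>1/3$, then
\[
f_4(n,\lfloor n^{2-\beta}\rfloor)=O_\beta(n^{2-2\beta-\eta}),
\qquad\text{where }\eta=10^{-12}(1-\beta)(3\beta-1)^5>0.
\]
\end{enumerate}
\end{theorem}

The main contribution is part~(ii). In part~(i), the statement about $f_4$ is Li's theorem. A small addition to his argument gives the statement about $g_4$, which was previously known for $\beta<1/5$. Our host graphs in~(ii) are bipartite, so allowing odd cycles does not move the threshold. We have not tried to optimize $\eta$, and we do not determine the exponent of $f_4$ above the threshold. For $1/2<\beta<2/3$, a simpler construction gives a much larger saving.

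\begin{theorem}\label{thm:sparse}
For every fixed $\beta$ with $1/2<\beta<2/3$,
\[
f_4(n,\lfloor n^{2-\beta}\rfloor)=O_\beta(n^{3-4\beta}).
\]
\end{theorem}

We follow the plan that Gao and Zhao~\cite{GZ} used for $f_3$. They take copies of the points and lines of the biaffine plane and project a cycle-connected subgraph back to the plane. They show that its support is induced and has a degenerate shape, and then use parabolas to bound the size of the subgraph. For cycles of length eight the plane itself is too well connected, so we replace it by a random cyclic lift. Such lifts, of complete bipartite graphs, were used by Li~\cite{Li} for the different problem of strongly $C_6$-connected subgraphs. In our lift every large support is a tree of radius at most two. An eight-cycle that joins leaves in two different branches of this tree must visit two different copies of the root, and we arrange that this is impossible for some pair of branches.

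That last step uses two older ideas. One is the fact that a tangent hyperplane meets a sphere only once, which underlies the constructions of Behrend~\cite{Behrend} and of Ruzsa and Szemer\'edi~\cite{RS}; see~\cite{GJ} for this point of view. The other is the verification of an inner product by evaluating polynomials, as in the sum-check protocol~\cite{LFKN} and the protocol of Aaronson and Wigderson~\cite{AW}. We prove everything that we need from these sources.

Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, with the upper bound first and the lower bound last. Theorem~\ref{thm:sparse} is deduced in Section~\ref{sec:sparse}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
\subsection{Bipartite structure}\label{sec:structure}
Call a bipartite graph $J=(X,Y;E)$ \emph{$3$-covered} if it has an edge and each $x\in X$ is at distance at most three in $J$ from each $y\in Y$. Such a graph is connected. Given a homomorphism from a graph $H$ to a graph $\Gamma$, the \emph{support} of $H$ is the subgraph of $\Gamma$ formed by the images of the vertices and edges of $H$.

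\begin{lemma}\label{lem:covered}
Let $H$ be a bipartite $C_8$-connected graph with at least two edges and without isolated vertices. Then $H$ is $3$-covered, and so is its support under any homomorphism to a bipartite graph.
\end{lemma}

\begin{proof}
Each edge is on a cycle, so all degrees are at least two. Given vertices $x,y$ in opposite classes, we can therefore choose different edges at $x$ and at $y$. A cycle of length at most eight through these edges shows that the distance from $x$ to $y$ is at most four. This distance is odd, so it is at most three. A homomorphism does not increase distances, and it sends the two classes of the connected graph $H$ to opposite classes. This gives the second assertion.
\end{proof}

For a prime $Q$, let $B_Q$ be the incidence graph between the points and the nonvertical lines of $\F_Q^2$. It is $Q$-regular and $C_4$-free, with $Q^2$ vertices in each class. Given an integer $L\ge2$ and a value $\omega(p,\ell)\in\Z/L\Z$ for each edge $p\ell$, the corresponding \emph{$L$-lift} $\Gamma$ has vertex set $V(B_Q)\times\Z/L\Z$ and edges
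\[
(p,\alpha)\,(\ell,\alpha+\omega(p,\ell)),\qquad p\ell\in E(B_Q),\quad \alpha\in\Z/L\Z .
\]
The projection $\pi\colon\Gamma\to B_Q$ is a bijection on every neighborhood. Hence it maps three-edge paths to three-edge paths, and $\Gamma$ is a $Q$-regular, $C_4$-free bipartite graph on $2Q^2L$ vertices.

A set $S\subseteq V(\Gamma)$ is \emph{flat} if $\pi$ is an isomorphism from $\Gamma[S]$ to $B_Q[\pi(S)]$. Every subset of a flat set is flat.

\begin{lemma}\label{lem:lift}
Fix $0<\theta<1/2$ and put $\kappa=\lceil3/\theta\rceil+1$. If $Q$ is a sufficiently large prime and $Q^\theta\le L\le Q^{1-\theta}$, then some $L$-lift $\Gamma$ of $B_Q$ has the following properties.
\begin{enumerate}
\item[(i)] Every flat set $S$ spans at most $\kappa|S|$ edges.
\item[(ii)] If $X$ and $Y$ lie in opposite classes and $X\cup Y$ is flat, then at most $|Y|^2/L+4|Y|\log Q$ vertices of $X$ have two or more neighbors in $Y$.
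\item[(iii)] Any two vertices are joined by at most $3Q/L$ three-edge paths.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the values $\omega(p,\ell)$ independently and uniformly. We show that each property fails with probability $o(1)$ as $Q\to\infty$. If $W$ is a sum of independent indicator variables and $\mathbb EW\le\mu$, then $\mathbb Ee^W\le e^{2\mu}$, so
\begin{equation}\label{eq:tail}
\Pr(W\ge2\mu+\tau)\le e^{-\tau}\qquad(\tau\ge0).
\end{equation}

For~(i), fix a set $S$ of size $s$ on which $\pi$ is injective and whose projection spans more than $\kappa s$ edges. It is flat with probability at most $L^{-\kappa s}$. The failure probability is thus at most
\[
\sum_{s\ge1}(2Q^2L^{1-\kappa})^s\le\sum_{s\ge1}(2/Q)^s=o(1).
\]

For~(ii), fix a set $Y$ of size $s\ge1$ in one class, with $\pi$ injective on $Y$. At most $s^2/2$ vertices $v$ of $B_Q$ have two or more neighbors in $\pi(Y)$. Call such a $v$ \emph{aligned} if some vertex of $\pi^{-1}(v)$ is adjacent to every $y\in Y$ with $\pi(y)\in N_{B_Q}(v)$. This has probability at most $1/L$. Different vertices $v$ involve disjoint sets of edges, so these events are independent. By~\eqref{eq:tail}, the probability that more than $s^2/L+4s\log Q$ vertices are aligned is at most $Q^{-4s}$. There are at most $2Q^{3s}$ choices of $Y$, and $\sum_{s\ge1}2Q^{-s}=o(1)$. Finally, if $X\cup Y$ is flat, then the vertices counted in~(ii) project to distinct aligned vertices.

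For~(iii), fix $x,y$ in opposite classes of $\Gamma$. As $B_Q$ is $C_4$-free, the three-edge paths from $\pi(x)$ to $\pi(y)$ are internally disjoint, and there are at most $Q$ of them. Each has a unique lift starting at $x$, and these lifts end at $y$ independently with probability $1/L$. Apply~\eqref{eq:tail} with $\mu=\tau=Q/L\ge Q^\theta$, and sum over the at most $Q^6$ pairs.
\end{proof}

The next lemma is our counterpart of the near-pencil lemma of~\cite{GZ}.

\begin{lemma}\label{lem:support}
Let $\Gamma$ be as in Lemma~\ref{lem:lift}, with $Q$ sufficiently large, and let $J\subseteq\Gamma$ be $3$-covered. Then $e(J)=O_\theta(Q^2/L)$, or $J$ has a vertex $o$ that is adjacent in $J$ to every vertex of the opposite class. In the second case every other vertex in the class of $o$ has degree one, so $J$ is a tree.
\end{lemma}

\begin{proof}
The last assertion follows from $C_4$-freeness. Write $J=(X,Y;E)$ with $|Y|\le|X|$. Implied constants in this proof depend only on $\theta$.

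\smallskip\noindent\emph{The vertex set is flat.}
Suppose that $x\in X$ and $y\in Y$ have adjacent projections. A three-edge path from $x$ to $y$ would project to a three-edge path, which the edge $\pi(x)\pi(y)$ would complete to a $C_4$. Since $J$ is $3$-covered, it follows that $xy\in E(J)$. Now let $v,v'\in V(J)$ have the same projection, and choose $w\in N_J(v)$. By what we have just shown, $w$ is also adjacent to $v'$. Hence $v=v'$, because $\pi$ is injective on $N_\Gamma(w)$. Thus $V(J)$ is flat and $J$ is an induced subgraph of $\Gamma$.

\smallskip\noindent\emph{The smaller class.}
By Lemma~\ref{lem:lift}(i), every nonempty subgraph of $J$ has a vertex of degree at most $2\kappa$. So $J$ has an orientation with all outdegrees at most $2\kappa$. Each pair in $X\times Y$ is joined by a walk of length three. We count these walks by their middle edge and, as in~\cite{CN}, bound the degree of its head by $Q$. This gives
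\[
|X||Y|\le\sum_{xy\in E(J)}d_J(x)d_J(y)\le2\kappa Q\sum_{v\in V(J)}d_J(v)=4\kappa Q\,e(J)\le8\kappa^2Q|X|.
\]
Hence $|Y|=O(Q)$. Since $\log Q=o(Q/L)$, Lemma~\ref{lem:lift}(ii) shows that $O(Q^2/L)$ vertices of $X$ have degree at least two. By Lemma~\ref{lem:lift}(i), they are incident with $O(Q^2/L)$ edges of $J$.

\smallskip\noindent\emph{The leaves.}
Let $Y_1$ be the set of vertices of $Y$ that have a neighbor of degree one in $J$, and put $s=|Y_1|$. At most $Qs$ edges remain to be counted, so we may assume that $s\ge1$. A leaf attached to $y_1\in Y_1$ is within distance three of all of $Y$. Therefore
\begin{equation}\label{eq:paircover}
\text{each $y_1\in Y_1$ has a common neighbor in $J$ with each $y\in Y\setminus\{y_1\}$.}
\end{equation}
For $x\in X$, put $k_x=|N_J(x)\cap Y_1|$.

Suppose that $k_o>3Q/L$ for some $o\in X$. If $y\in Y$ were not adjacent to $o$, then~\eqref{eq:paircover} would give a path $y-x-y_1-o$ for each $y_1\in N_J(o)\cap Y_1$. This contradicts Lemma~\ref{lem:lift}(iii). So $o$ is adjacent to all of $Y$, which is the second outcome.

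Suppose instead that $k_x\le3Q/L$ for all $x\in X$. Let $X'=\{x\in X:k_x\ge2\kappa\}$. Lemma~\ref{lem:lift}(i) gives
\[
\sum_{x\in X'}k_x\le\kappa|X'|+\kappa s\le\frac12\sum_{x\in X'}k_x+\kappa s,
\]
so $\sum_{x\in X'}k_x\le2\kappa s$. Using~\eqref{eq:paircover}, and applying Lemma~\ref{lem:lift}(ii) to $X$ and $Y_1$, we obtain
\[
s(s-1)\le\sum_{x\in X}k_x(k_x-1)
\le4\kappa^2\left(\frac{s^2}{L}+4s\log Q\right)+\frac{3Q}{L}\cdot2\kappa s.
\]
For large $Q$ we have $L\ge8\kappa^2$, and the inequality yields $s=O(Q/L)$. Consequently $e(J)=O(Q^2/L)$.
\end{proof}

\subsection{A family of partitions}\label{sec:partitions}
We next construct many partitions of a set $Z$. Each partition has few parts, and the number of partitions is not much larger than $|Z|$. Nevertheless, if one part is chosen from each of a large proportion of the partitions, then two of the chosen parts share at most one element.

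\begin{lemma}\label{lem:partitions}
Fix an integer $r\ge30$ and put $D=r(r+1)/2$. For every sufficiently large integer $t$, there are sets $Z$ and $I$ and a prime $q$ with
\begin{equation}\label{eq:sizes}
N:=|Z|=t^{Dr^3},\qquad |I|=Nt^{D(r^2+1)+1},\qquad 2t^{15r^4}\le q\le4t^{15r^4},
\end{equation}
and maps $h_i\colon Z\to\F_q$ for $i\in I$, such that the following hold.
\begin{enumerate}
\item[(i)] Each $h_i$ takes each value at most $3N/q$ times.
\item[(ii)] Let $I'\subseteq I$, and let $y_i\in\F_q$ for $i\in I'$. If $|h_i^{-1}(y_i)\cap h_{i'}^{-1}(y_{i'})|\ge2$ for all distinct $i,i'\in I'$, then $|I'|\le r^2|I|/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $M=t^{r^3}$ and $M'=Mt^{r^2+1}$. Let $Z$ and $U$ be the sets of symmetric $r\times r$ matrices with entries in $[M]$ and in $[M']$, respectively. Let $I=U\times[t]$, and choose $q$ by Bertrand's postulate. Then~\eqref{eq:sizes} holds, and $q\le N$ for large $t$ because $r\ge30$.

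Write $\bv(T)$ for the column vector with entries $1,T,\ldots,T^{r-1}$. We use the standard inner product and norm. The \emph{record} of $z\in Z$ at $(u,j)\in I$ is the triple
\[
\Bigl(z\bv(j),\ \ \langle u\bv(T),z\bv(T)\rangle,\ \ \|z\bv(T)\|^2\Bigr).
\]
Its first entry is a vector in $\Z^r$, and the other two are polynomials in $T$ of degree $2r-2$. A record is thus a list of at most $5r$ positive integers, each at most $r^2MM'\le M^3$. So at most $M^{15r}\le q/2$ records occur at a given $i\in I$.

Partition $Z$ according to the record at $i$. Split each class into parts of size $\lceil2N/q\rceil$, with at most one smaller part left over. This produces at most $q$ parts, each of size at most $3N/q$. Assign distinct elements of $\F_q$ to the parts, and let $h_i(z)$ be the element assigned to the part of $z$. This proves~(i).

For~(ii), we may assume that $|I'|\ge2$. Each $y_i$ then determines a record at $i$, which we call the \emph{chosen} record. For any two members of $I'$, there are at least two matrices in $Z$ that have both chosen records.

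\smallskip\noindent\emph{Consistency of the chosen records.}
Since any two chosen records come from a common matrix, the chosen record at $(u,j)$ has the form $(g_j,F_u,F)$. Here $g_j$ depends only on $j$, the polynomial $F_u$ depends only on $u$, and $F$ depends on neither. Moreover,
\begin{equation}\label{eq:evaluate}
F_u(j)=\langle u\bv(j),g_j\rangle,\qquad F(j)=\|g_j\|^2\qquad\text{for }(u,j)\in I'.
\end{equation}
Let $K\subseteq[t]$ be the set of second coordinates of members of $I'$. The matrices in $Z$ are symmetric, so
\begin{equation}\label{eq:symmetric}
\langle g_j,\bv(j')\rangle=\langle g_{j'},\bv(j)\rangle\qquad\text{for }j,j'\in K.
\end{equation}
Call $u\in U$ \emph{rich} if $(u,j)\in I'$ for at least $2r-1$ values of $j$. The remaining matrices $u$ account for at most $2r|U|$ members of $I'$. We claim that
\begin{equation}\label{eq:rich}
\text{at most $D|U|/t$ matrices are rich.}
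\end{equation}
This will give $|I'|\le(D+2r)|U|\le r^2|I|/t$, as required. To prove the claim, we may assume that a rich matrix exists, and hence that $|K|\ge2r-1$.

\smallskip\noindent\emph{Recovering one matrix.}
Choose distinct $j_1,\ldots,j_r\in K$. Let $V$ be the invertible Vandermonde matrix with columns $\bv(j_l)$, let $W$ be the matrix with columns $g_{j_l}$, and put $z^*=WV^{-1}$. By~\eqref{eq:symmetric}, the matrix $V^{\mathsf T}z^*V=V^{\mathsf T}W$ is symmetric, and hence so is $z^*$. For $j\in K$ and $l\in[r]$,
\[
\langle g_j,\bv(j_l)\rangle=\langle g_{j_l},\bv(j)\rangle
=\langle z^*\bv(j_l),\bv(j)\rangle=\langle z^*\bv(j),\bv(j_l)\rangle .
\]
Thus $g_j=z^*\bv(j)$ for every $j\in K$. A polynomial of degree at most $2r-2$ is determined by $2r-1$ values, so~\eqref{eq:evaluate} gives the identities
\begin{equation}\label{eq:identities}
F(T)=\|z^*\bv(T)\|^2,\qquad F_u(T)=\langle u\bv(T),z^*\bv(T)\rangle\quad\text{for all rich }u.
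\end{equation}

The rational matrix $z^*$ need not belong to $Z$. It is nonzero, because $W$ has positive entries. Hence $\zeta=\det(V)z^*=W\operatorname{adj}(V)$ is a nonzero symmetric integer matrix. The entries of $W$ are at most $rMt^{r-1}$, and the cofactors of $V$ have absolute value at most $(r-1)!\,t^{r(r-1)/2}$. For large $t$, all entries of $\zeta$ therefore have absolute value at most $Mt^{r^2}=M'/t$.

\smallskip\noindent\emph{Tangency.}
Suppose that two distinct rich matrices $u,u'$ differ by a multiple of $\zeta$. Choose $(u,j),(u',j')\in I'$, and let $z\in Z$ be any matrix having both chosen records. By~\eqref{eq:identities},
\[
\langle(u-u')\bv(T),z\bv(T)\rangle=F_u(T)-F_{u'}(T)=\langle(u-u')\bv(T),z^*\bv(T)\rangle .
\]
As $u-u'$ is a nonzero multiple of $z^*$, it follows that
\[
\langle z^*\bv(T),z\bv(T)\rangle=\|z^*\bv(T)\|^2=F(T)=\|z\bv(T)\|^2 .
\]
So $\|(z-z^*)\bv(T)\|^2=0$ for every real $T$, and $z=z^*$. This is a contradiction, since there are at least two choices of $z$.

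Each set of the form $(u+\Z\zeta)\cap U$ therefore contains at most one rich matrix. If it is nonempty, it also contains a matrix $u_0$ with $u_0-\zeta\notin U$. For such a $u_0$, one of the $D$ entries on or above the diagonal lies in a prescribed set of at most $M'/t$ integers. There are at most $D|U|/t$ matrices of this kind, which proves~\eqref{eq:rich}.
\end{proof}

\subsection{The construction}\label{sec:construction}
Fix $r\ge30$, let $t$ be large, and take $Z$, $I$, $N$, $q$ and the maps $h_i$ from Lemma~\ref{lem:partitions}. Choose a prime $Q$, and define $L$ and $d$, by
\begin{equation}\label{eq:parameters}
q^3|I|\le Q\le2q^3|I|,\qquad L=q^3,\qquad d=\frac{QN}{q}.
\end{equation}
As $t\to\infty$, the ratio $\log L/\log Q$ tends to a limit in $(0,1)$ that depends only on $r$. Lemmas~\ref{lem:lift} and~\ref{lem:support} therefore apply with some $\theta=\theta(r)$. Let $\Gamma$ be the resulting lift.

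To each ordered pair $(u,v)$ of adjacent vertices of $\Gamma$, assign a \emph{label} $(i_{uv},\xi_1,\xi_2)\in I\times\F_q^2$. We do this so that, for every fixed $u$, no label is used for more than $2q$ neighbors $v$. This is possible because $Q\le2q\cdot q^2|I|$. With this label we associate the polynomial
\[
P_{uv}(T)=\xi_2T^2+\xi_1T+\xi_0
\]
over $\F_q$, whose constant term will be chosen shortly.

The graph $G(r,t)$ has vertex set $V(\Gamma)\times Z\times\F_q$. We say that $(u,z,c)$ lies \emph{above} $u$. Two vertices $(u,z,c)$ and $(v,z',c')$ are adjacent if and only if $uv\in E(\Gamma)$ and
\begin{equation}\label{eq:edge}
c'=h_{i_{uv}}(z)+P_{uv}(c),\qquad c=h_{i_{vu}}(z')+P_{vu}(c').
\end{equation}
If the constant terms of $P_{uv}$ and $P_{vu}$ are independent and uniformly random, then a given pair satisfies~\eqref{eq:edge} with probability $q^{-2}$. We can thus fix these terms so that at least $N^2$ edges lie above every edge of $\Gamma$. The graph $G=G(r,t)$ is bipartite and satisfies
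\begin{equation}\label{eq:counts}
v(G)=2Q^2q^4N,\qquad e(G)\ge Q^3q^3N^2=\tfrac12\,d\,v(G).
\end{equation}
The first equation in~\eqref{eq:edge} shows that all neighbors of $(u,z,c)$ above $v$ have the same last coordinate. By the second equation and Lemma~\ref{lem:partitions}(i), there are at most $3N/q$ such neighbors. In particular, at most $3N^2$ edges lie above any edge of $\Gamma$.

\begin{proposition}\label{prop:construction}
Every $C_8$-connected subgraph of $G(r,t)$ has $O_r(d^2/t)$ edges.
\end{proposition}

\begin{proof}
Let $H$ be such a subgraph. We may assume that it has at least two edges and no isolated vertices. Let $J\subseteq\Gamma$ be its support under projection to the first coordinate. By Lemma~\ref{lem:covered}, both $H$ and $J$ are $3$-covered. If the first outcome of Lemma~\ref{lem:support} holds, then
\[
e(H)\le3N^2e(J)=O_r(Q^2N^2/q^3)=O_r(d^2/q),
\]
which suffices because $q\ge t$.

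We may therefore assume that $J=(X,Y;E)$ is a tree in which some $o\in X$ is adjacent to all of $Y$, and the other vertices of $X$ are leaves. At most $3N^2Q\le3d^2/q$ edges of $H$ have an endpoint above $o$. Call the remaining edges of $H$ \emph{outer}. Call $v\in Y$ \emph{active} if some outer edge has an endpoint above $v$. For each active $v$, fix one such edge and let $a_v$ be its other endpoint. Then $a_v$ lies above a leaf of $J$ attached to $v$.

\smallskip\noindent\emph{Signatures.}
For $v\in Y$, write $i(v)=i_{ov}$. The \emph{signature} of a vertex $b=(v,z',c')$ is the pair $\sigma(b)=(c,y)\in\F_q^2$ given by
\[
c=h_{i_{vo}}(z')+P_{vo}(c'),\qquad y=c'-P_{ov}(c).
\]
By~\eqref{eq:edge}, for every vertex $(o,z,c_0)$ above $o$,
\begin{equation}\label{eq:signature}
(o,z,c_0)\in N_G(b)\quad\Longleftrightarrow\quad\sigma(b)=\bigl(c_0,h_{i(v)}(z)\bigr).
\end{equation}
Let $\Sigma_v$ be the set of signatures of the vertices of $H$ above $v$. A signature determines $c'$ and $h_{i_{vo}}(z')$, so it belongs to at most $3N/q$ vertices above $v$. Each of these has degree at most $3QN/q$. The number of outer edges is therefore at most
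\begin{equation}\label{eq:outer}
\frac{9d^2}{Q}\sum_{v\text{ active}}|\Sigma_v|.
\end{equation}
For $i\in I$, let $V_i$ be the set of active $v$ with $i(v)=i$. The choice of labels gives $|V_i|\le2q^3$.

\smallskip\noindent\emph{Active vertices with the same index.}
Let $v,v'\in V_i$ be distinct. All neighbors of $a_{v'}$ in $H$ lie above $v'$, and they have a common last coordinate $\gamma_{v'}$. Let $b$ be a vertex of $H$ above $v$. It is not adjacent to $a_{v'}$ in $H$, so $H$ contains a path $a_{v'}-b'-w-b$. Here $b'$ lies above $v'$, and $w$ lies above the only common neighbor $o$ of $v$ and $v'$. Write $w=(o,z,c)$. The edge $wb'$ gives $\gamma_{v'}=h_i(z)+P_{ov'}(c)$, and the edge $wb$ gives $\sigma(b)=(c,h_i(z))$. We conclude that
\begin{equation}\label{eq:curve}
\Sigma_v\subseteq\{(c,y)\in\F_q^2:y=\gamma_{v'}-P_{ov'}(c)\}\qquad\text{for all }v'\in V_i\setminus\{v\}.
\end{equation}

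If $|V_i|\ge2$, it follows that the points of $\Sigma_v$ have distinct first coordinates, so $|\Sigma_v|\le q$. Three points of $\Sigma_v$ determine the linear and quadratic coefficients of $P_{ov'}$ in~\eqref{eq:curve}, and two points leave $q$ possibilities for this pair of coefficients. Each label is used at most $2q$ times at $o$. Hence, for $v\in V_i$,
\[
|\Sigma_v|\le
\begin{cases}
q^2&\text{if }|V_i|=1,\\
q&\text{if }2\le|V_i|\le2q+1,\\
2&\text{if }2q+1<|V_i|\le2q^2+1,\\
1&\text{if }|V_i|>2q^2+1.
\end{cases}
\]
Let $I'$ be the set of indices for which the last case applies. Then $\sum_{v\in V_i}|\Sigma_v|$ is at most $5q^2$ for $i\notin I'$, and at most $2q^3$ for $i\in I'$.

\smallskip\noindent\emph{Active vertices with different indices.}
For each $i\in I'$, choose $v_i\in V_i$ and write $\Sigma_{v_i}=\{(c_i,y_i)\}$. Let $i,i'\in I'$ be distinct. Some cycle of $H$ of length at most eight contains the outer edges fixed for $v_i$ and $v_{i'}$. It consists of two internally disjoint paths from $a_{v_i}$ to $a_{v_{i'}}$. These two vertices lie above leaves at distance four in the tree $J$. So both paths have length exactly four, and both project onto the unique path between these leaves.

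The midpoints $w_1\ne w_2$ of the two paths thus lie above $o$. Each is adjacent to a vertex of $H$ above $v_i$ and to a vertex of $H$ above $v_{i'}$. By~\eqref{eq:signature},
\[
w_l=(o,z_l,c_i),\qquad h_i(z_l)=y_i,\qquad h_{i'}(z_l)=y_{i'}\qquad(l=1,2).
\]
The last coordinates agree, so $z_1\ne z_2$. Lemma~\ref{lem:partitions}(ii) now gives $|I'|\le r^2|I|/t$. Therefore
\[
\sum_{v\text{ active}}|\Sigma_v|\le5q^2|I|+2q^3\frac{r^2|I|}{t}\le\left(\frac5q+\frac{2r^2}{t}\right)Q.
\]
Substitution in~\eqref{eq:outer} completes the proof.
\end{proof}

When $r$ is large, $q$ is a small power of $N$ and $Q$ is not much larger than $N$. The graph then has roughly $N^3$ vertices and average degree roughly $N^2$, which corresponds to $\beta=1/3$. We now make this precise.

\begin{proposition}\label{prop:parameters}
Fix $1/3<\beta<1$, and let $\eta$ be as in Theorem~\ref{thm:main}. For all large $n$, some bipartite graph with $n$ vertices and $\lfloor n^{2-\beta}\rfloor$ edges has the property that all its $C_8$-connected subgraphs have $O_\beta(n^{2-2\beta-\eta})$ edges.
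\end{proposition}

\begin{proof}
Put $\varepsilon=(3\beta-1)/2$ and $r=\lceil106/\varepsilon\rceil$, so that $106\le r\le214/(3\beta-1)$. Let $G=G(r,t)$, with $t$ to be chosen. From~\eqref{eq:sizes} we have $q\le4N^{30/r}$ and $N\le|I|\le N^{1+2/r}$. Hence $d\ge N^2$, and~\eqref{eq:parameters} and~\eqref{eq:counts} give
\[
\frac{v(G)}{d^{3/2}}=2\left(\frac QN\right)^{1/2}q^{11/2}
=O(q^7N^{1/r})=O(N^{211/r})=O(d^\varepsilon).
\]
Since $q^2|I|N\le d\le2q^2|I|N$, we also have $4t^a\le d\le32t^a$, where
\[
a=30r^4+2Dr^3+D(r^2+1)+1\le2r^5\le\frac{10^{12}}{(3\beta-1)^5}.
\]

Take $t=\lceil n^{(1-\beta)/a}\rceil$. Then $4n^{1-\beta}\le d=O_\beta(n^{1-\beta})$ and $t\ge n^\eta$. Moreover,
\[
\left(\tfrac32+\varepsilon\right)(1-\beta)=1-\tfrac12\beta(3\beta-1)<1,
\]
so $v(G)=o(n)$. The disjoint union of $\lfloor n/v(G)\rfloor$ copies of $G$ has between $n/2$ and $n$ vertices. By~\eqref{eq:counts}, it has at least $dn/4\ge n^{2-\beta}$ edges. Discard surplus edges and pad with isolated vertices to reach the required size and order. The edges of a $C_8$-connected subgraph all lie in one copy of $G$. By Proposition~\ref{prop:construction}, there are $O_\beta(d^2/t)=O_\beta(n^{2-2\beta-\eta})$ of them.
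\end{proof}

\subsection{The lower bound and completion of the proof}\label{sec:lower}
The following proof uses the anchors and petals of Li~\cite[Section~2]{Li}, around a center chosen as in~\cite{FS}. Our only addition is a pair of anchors that are compatible with every vertex, which provides the shorter cycles for adjacent edges.

\begin{proposition}\label{prop:lower}
Let $n$ be sufficiently large and $m\ge\lfloor n^{5/3}\rfloor$. Every graph with $n$ vertices and $m$ edges has a strongly $C_8$-connected subgraph with at least $10^{-6}m^2/n^2$ edges.
\end{proposition}

\begin{proof}
Pass to a bipartite subgraph with at least $m/2$ edges, and then to a subgraph $G$ of minimum degree at least $d:=\lfloor m/(2n)\rfloor$. We have $d\ge m/(3n)$ and $d\ge n^{2/3}/3$. Let the classes of $G$ be $A$ and $B$, where $|A|\ge|B|$. Put
\[
\Delta=\frac{12n}{d},\qquad\lambda=\left\lceil\frac{d^2}{8n}\right\rceil .
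\]
Then $\Delta=o(d)$, $\lambda\ge2$, and $\Delta/\lambda\le96n^2/d^3\le2592$.

\smallskip\noindent\emph{The center.}
Say that two vertices of $B$ \emph{conflict} if they have at most three common neighbors. For each $w\in A$, choose a set $B_w\subseteq N_G(w)$ of size $d$. A conflicting pair lies in at most three of these sets. So we can fix $w$ such that $B_w$ contains at most $3\binom{|B|}2/|A|\le3n/2$ conflicting pairs. Remove from $B_w$ the vertices that lie in more than $\Delta$ of these pairs; there are at most $d/4$ of them. Choose a remaining vertex $s_1$ and remove the vertices that conflict with it. Then do the same for another remaining vertex $s_2$.

The resulting set $B'$ has size at least $d/2$ and contains $s_1$ and $s_2$. Each of its vertices has at most $\Delta$ conflicts in $B'$, and $s_1,s_2$ have none. Let $A_1$ be the set of vertices in $A\setminus\{w\}$ with at least $\lambda$ neighbors in $B'$. The number of edges between $A_1$ and $B'$ is at least $d(d-1)/2-n(\lambda-1)\ge d^2/4$.

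\smallskip\noindent\emph{The anchors.}
Select each vertex of $B'$ independently with probability $p=1/(2\lambda+2\Delta)$. Let $S$ consist of $s_1$, $s_2$, and the selected vertices that conflict with no selected vertex. No two vertices of $S$ conflict.

Given $a\in A_1$, fix $\lambda$ of its neighbors in $B'$. For each of them, consider the event that it is selected, while the other $\lambda-1$ and all vertices conflicting with it are not. These events are disjoint, and each has probability at least $p(1-p(\lambda+\Delta))=p/2$. So $a$ has a neighbor in $S$ with probability at least $\lambda p/2\ge1/10372$.

Let $A'$ be the set of vertices in $A\setminus\{w\}$ that have at least two neighbors in $B'$, including at least one in $S$. Put $H=G[\{w\}\cup A'\cup B']$. For some choice of $S$, we have $e(H)\ge d^2/41488\ge10^{-6}m^2/n^2$.

\smallskip\noindent\emph{The cycles.}
A \emph{petal} is a path $w-b-a-s$ in $H$ with $s\in S$. The edge $sw$ closes it to a four-cycle. Every edge of $H$ lies on a petal. Indeed, an edge $ab$ with $a\in A'$ lies on a petal because $a$ has a neighbor in $S$ and a second neighbor in $B'$. An edge $wb$ lies on a petal ending at any prescribed $s\in\{s_1,s_2\}\setminus\{b\}$, because $b$ and $s$ do not conflict.

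Take two edges of $H$, lying on petals $w-b-a-s$ and $w-b'-a'-s'$. If the petals share a vertex other than $w$, then the union of their four-cycles is a $2$-connected bipartite graph on at most six vertices. The two edges then lie on a common cycle of length four or six. Otherwise $s\ne s'$, and these vertices have a common neighbor $y\notin\{w,a,a'\}$. We have $y\in A'$, and
\[
w-b-a-s-y-s'-a'-b'-w
\]
is an eight-cycle in $H$ through both edges.

The case of a shared vertex covers all adjacent pairs of edges, except possibly pairs $wb,wb'$. If $s_1\notin\{b,b'\}$, choose both petals to end at $s_1$, so that this case applies again. If, say, $b=s_1$, then a petal $w-b'-a-s_1$ closes to a four-cycle through both edges. Hence $H$ is strongly $C_8$-connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part~(ii) is Proposition~\ref{prop:parameters}. In part~(i), the lower bounds follow from Proposition~\ref{prop:lower} and $g_4\le f_4$. For the upper bounds, take as many disjoint cliques of order $\lceil8n^{1-\beta}\rceil$ as fit on $n$ vertices. For large $n$, this graph has at least $n^{2-\beta}$ edges, and each component has $O(n^{2-2\beta})$ edges. Deleting surplus edges gives the required host graph.
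\end{proof}

\section{Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}
In this range the lift itself can serve as the host graph. Choose a prime $Q$ with $4n^{1-\beta}\le Q\le8n^{1-\beta}$, and put $L=\lfloor n/(2Q^2)\rfloor=\Theta(n^{2\beta-1})$. The ratio $\log L/\log Q$ tends to $(2\beta-1)/(1-\beta)$, which lies in $(0,1)$. So Lemmas~\ref{lem:lift} and~\ref{lem:support} apply with some $\theta=\theta(\beta)$.

The resulting graph $\Gamma$ is $Q$-regular and has between $n/2$ and $n$ vertices. It therefore has at least $Qn/4\ge n^{2-\beta}$ edges. Let $H\subseteq\Gamma$ be $C_8$-connected, with at least two edges and no isolated vertices. Then $H$ is $3$-covered by Lemma~\ref{lem:covered}, and it is not a tree. Lemma~\ref{lem:support} gives
\[
e(H)=O_\beta(Q^2/L)=O_\beta(n^{3-4\beta}).
\]
This bound persists when we discard edges and add isolated vertices to reach exactly $n$ vertices and $\lfloor n^{2-\beta}\rfloor$ edges.\qed

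\end{document}
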